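# Volumes and Riesz Bounds of the Bases Contained in a Frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a real or complex frame of $N$ vectors in dimension $M$, and put $m=\min(M,N-M)$. We prove that some $M$ of the vectors have squared volume at least $\exp(m^{1/2-o(1)})$ times the average, and that some $M$ of them have squared volume at most $\exp(-m^{1/2-o(1)})$ times the average. The exponent $1/2$ in the first statement is optimal. We also prove that every harmonic frame with $N\ge 2M-1$ contains $M$ vectors with lower Riesz bound at most $C\exp(-c\sqrt M)$. These results give stretched exponential forms of the instability conjectured by Balan and Wang.

## 1. Introduction

A frame is a **Riesz frame** when all of its subfamilies are frames for their spans with common bounds. A frame in dimension $M$ has **full spark** when any $M$ of its vectors form a basis. Casazza [4] showed that the Riesz frame property is decided by the finite independent subfamilies. For a full spark frame the best common lower bound is therefore $\omega^2$, where $\omega$ is the least singular value occurring among the $M\times M$ submatrices. Balan and Wang [2] showed that $\omega$ governs the stability of real phase retrieval from $2M-1$ measurements. They conjectured that it is exponentially small in $M$ for every such frame in the unit ball. This is known for Gaussian and other random frames [8,14,17], and for Fourier matrices with consecutive frequencies [3,13]. For arbitrary frames we know only of polynomial estimates.

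In this paper we show that no frame of $N$ vectors can have all of its $M$-element subfamilies of comparable volume, once $m=\min(M,N-M)$ is large. The Cauchy–Binet formula gives the average squared volume, and comparison with this average is the classical way to select a basis (see [12]). We prove that every frame departs from the average, in both directions, by a factor $\exp(m^{1/2-o(1)})$. This holds already for $N=2M-1$, and on the upper side the exponent cannot be improved. It follows that an integer matrix with no vanishing maximal minor must have a very large one. For frames generated by a group we then bound $\omega$ itself.

We do not prove the Balan–Wang conjecture. Our bounds are stretched exponential, and for a general frame a small volume need not come from a single small singular value.

## 2. Volumes of Subframes

A real frame may be regarded as a complex one without changing its determinants or singular values, so we work in $\mathbb C^M$. We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm and $\|A\|_2$ for the Hilbert–Schmidt norm. For real matrices, $\langle A,B\rangle=\sum A_{ab}B_{ab}$.

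Let $(f_i)_{i=1}^N$ be a frame for $\mathbb C^M$. The **normalized volume** of a set $S\subset\{1,\dots,N\}$ with $|S|=M$ is
$$
v(S)=\binom NM\frac{|\det (f_i)_{i\in S}|^2}{\det\left(\sum_{i=1}^N f_if_i^*\right)}. \tag{2.1}
$$
By the Cauchy–Binet formula, the average of $v$ is $1$. Equivalent frames have the same normalized volumes. If $P$ is the Gram matrix of an equivalent Parseval frame, then $P$ is an orthogonal projection of rank $M$ and $v(S)=\binom NM\det P_S$. Here $P_S$ is the principal submatrix on $S$.

The first proposition reduces our problem to frames of redundancy two.

**Proposition 2.1.** *Suppose that every frame of $2m$ vectors in $\mathbb C^m$ satisfies $\max v\ge\lambda$ and $\min v\le1/\lambda$. Then so does every frame of $N$ vectors in $\mathbb C^M$ with $\min(M,N-M)=m$.*

*Proof.* Complementary minors of a unitary matrix have equal moduli, so $\det P_S=\det(I-P)_{S^c}$. Replacing $P$ by $I-P$ if necessary, we may assume $M=m$.

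For $|A|=2M$, let $u(A)$ be the average of $v(S)$ over $S\subset A$. The average of $u$ is $1$. If $u(A)>0$, then $(f_i)_{i\in A}$ is a frame with normalized volumes $v(S)/u(A)$. Choosing $u(A)\ge1$ gives the first inequality. Choosing $u(A)\le1$ gives the second, which is trivial if $u(A)=0$. $\square$

We identify $S$ with the sign vector $\sigma\in\{-1,1\}^N$ that equals $1$ exactly on $S$. Put $\mu(\sigma)=\det P_S$ if $|S|=M$, and $\mu(\sigma)=0$ otherwise. Then $\mu$ is a probability measure. For $x\in\mathbb R^N$ define
$$
Z(x)=\sum_\sigma\mu(\sigma)e^{\langle x,\sigma\rangle},\qquad F(x)=\log Z(x)-\sum_{a=1}^N\log\cosh x_a .
$$
Let $R=2P-I$. This matrix is Hermitian and unitary.

**Lemma 2.2.** *With $X=\operatorname{diag}(x)$ we have*
$$
F(x)=\log\det(I+R\tanh X). \tag{2.2}
$$
*Moreover, there are Hermitian unitary matrices $R(x)$, with $R(0)=R$, such that*
$$
\partial_a\log Z(x)=R(x)_{aa},\qquad \partial_a\partial_b\log Z(x)=\delta_{ab}-|R(x)_{ab}|^2, \tag{2.3}
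$$
*and $\|R(x)-R(x')\|_2\le2|x-x'|$.*

*Proof.* Write $P=VV^*$ with $V$ an isometry. The Cauchy–Binet formula gives
$$
Z(x)=e^{-\sum x_a}\det(V^*e^{2X}V)=e^{-\sum x_a}\det\big(I+P(e^{2X}-I)\big)=\det(\cosh X+R\sinh X).
$$
This proves (2.2).

Let $P(x)=e^XV(V^*e^{2X}V)^{-1}V^*e^X$, an orthogonal projection, and let $R(x)=2P(x)-I$. Differentiating the first expression for $Z$ gives $\partial_a\log Z=R(x)_{aa}$. If $H=\operatorname{diag}(h)$, the derivative of $P(x)$ in the direction $h$ is $HP(x)+P(x)H-2P(x)HP(x)$. Hence the derivative of $R(x)$ is $H-R(x)HR(x)$. Both remaining assertions follow. $\square$

We will use three standard facts.

**(F1)** (Darroch [5]) If a sum of $N$ independent $\{0,1\}$-valued variables has an integer mean, then that integer is a most likely value. In particular it has probability at least $1/(N+1)$.

**(F2)** (Bonami's inequality, see [11]) A polynomial $X$ of degree at most $k$ in independent random signs satisfies $\|X\|_{L^q}\le C_{k,q}\|X\|_{L^2}$ for every $q<\infty$.

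**(F3)** (Tropp [16]) Let $L_c$ be $N\times N$ matrices with $\|\sum L_cL_c^*\|\le\beta$ and $\|\sum L_c^*L_c\|\le\beta$. For independent random signs $\xi_c$,
$$
\mathbb P\Big(\big\|\sum\xi_cL_c\big\|\ge t\Big)\le 2Ne^{-t^2/(2\beta)}.
$$

## 3. Subframes of Large and Small Volume

We come to our main result. The idea is that a one-sided bound on $v$ forces the Hessian of $F$ to be almost uncorrelated with every matrix that has small norm and small entries. We then use long cycles in $R$ to build such a matrix with a large correlation.

The random vector $t\sigma+\sqrt t\,g$ used below comes from Eldan's stochastic localization [7], in the form given in [6]. Gaining from the spectrum of a Hessian is familiar from Subag's work on spin glasses [15], although here the frame is not random.

**Theorem 3.1.** *For every $\varepsilon>0$ there is an $m_0$ with the following property. Every frame of $N$ vectors in $\mathbb R^M$ or $\mathbb C^M$ with $m=\min(M,N-M)\ge m_0$ has $M$-element subsets $S_+$ and $S_-$ such that*
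$$
v(S_+)\ge\exp\big(m^{1/2-\varepsilon}\big),\qquad v(S_-)\le\exp\big(-m^{1/2-\varepsilon}\big).
$$

*Proof.* By Proposition 2.1 we may take $N=2M$. We may also assume $\varepsilon\le1/4$. Put
$$
\delta=\varepsilon/4,\qquad \eta=\delta/9,\qquad T=2N^{1/2-\varepsilon}.
$$
Throughout, $N$ is large. Constants $C$ and all $o(\cdot)$ estimates depend only on $\varepsilon$. If the conclusion fails, we are in one of two cases.

**Case A.** $v(S)\le e^{T/2}$ for every $S$. In this case let $\sigma$ be a random vector with law $\mu$.

**Case B.** $v(S)\ge e^{-T/2}$ for every $S$. In this case let $\sigma$ be uniform on $\{-1,1\}^N$.

Let $g$ be a standard Gaussian vector in $\mathbb R^N$, independent of $\sigma$, and put $x_s=s^2\sigma+sg$. We reach a contradiction in six steps. Only the first two distinguish the cases.

**Step I.** *Let $K=K(g)$ be a real symmetric matrix with zero diagonal, depending measurably on $g$. Suppose that always $\|K\|\le\Lambda$ and $\max|K_{ab}|\le\beta$. Then for $0\le s\le1$,*
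$$
\big|\mathbb E\langle K,\nabla^2F(x_s)\rangle\big|\le10\,(\Lambda T)^{1/3}(\beta N)^{2/3}. \tag{3.1}
$$

Put $\psi(x)=\langle K,\nabla^2F(x)\rangle=-\sum K_{ab}|R(x)_{ab}|^2$. By Lemma 2.2,
$$
|\psi(x)|\le\beta N,\qquad|\psi(x)-\psi(x')|\le4\beta\sqrt N\,|x-x'|. \tag{3.2}
$$
So we may assume that $u=(\Lambda T/(\beta N))^{1/3}\le1$. Let $z$ be a further independent standard Gaussian vector. For $|\theta|\le1$ define
$$
\zeta_\theta=x_s+u^2\sigma+u\,(I+\theta K/\Lambda)^{1/2}z,\qquad\Phi(\theta)=\mathbb EF(\zeta_\theta).
$$
Gaussian integration by parts in $z$ gives $\Phi'(\theta)=\frac{u^2}{2\Lambda}\mathbb E\psi(\zeta_\theta)$. Since $\mathbb E|\zeta_\theta-x_s|\le2u\sqrt N$, (3.2) yields
$$
\left|\frac{2\Lambda}{u^2}\big(\Phi(\pm1)-\Phi(0)\big)\mp\mathbb E\psi(x_s)\right|\le8\beta Nu. \tag{3.3}
$$
We will show that both differences $\Phi(\pm1)-\Phi(0)$ are at most $T$ in Case A, and that both are at least $-T$ in Case B. Either way, (3.3) gives $|\mathbb E\psi(x_s)|\le2\Lambda T/u^2+8\beta Nu$, which is (3.1).

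The vector $\zeta_0$ has the law of $t\sigma+\sqrt t\,g$, where $t=s^2+u^2$. Call this law $\nu_A$ when $\sigma\sim\mu$, and $\nu_B$ when $\sigma$ is uniform. Expanding the Gaussian density shows that $d\nu_A/d\nu_B=e^F$. Relative entropy is nonnegative, so $\Phi(0)\ge0$ in Case A and $\Phi(0)\le0$ in Case B.

In Case A we have $\mu(\sigma)\le e^{T/2}(N+1)2^{-N}\le e^T2^{-N}$. Thus $F\le T$ everywhere, and this case is finished.

In Case B it remains to show that $\Phi(\pm1)\ge-T$. Let $Q_x$ be the product measure on $\{-1,1\}^N$ with means $y_a=\tanh x_a$, and let $\mathcal B$ be the set of sign vectors with sum zero. The hypothesis gives
$$
F(x)\ge-T/2+\log Q_x(\mathcal B).
$$
Put $h(\lambda)=\sum\log\cosh(x_a+\lambda)$ and choose $\lambda$ with $h'(\lambda)=0$. By (F1),
$$
Q_x(\mathcal B)=e^{h(\lambda)-h(0)}Q_{x+\lambda\mathbf 1}(\mathcal B)\ge\frac{e^{h(\lambda)-h(0)}}{N+1}.
$$
Let $\Sigma=\sum y_a$ and $\alpha=|\Sigma|/(N+|\Sigma|)$. Let $Q$ be the product measure with means $p_a=(1-\alpha)y_a-\alpha\operatorname{sgn}\Sigma$. These means sum to zero. Bounding relative entropy by the $\chi^2$-divergence in each coordinate, we get
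$$
\begin{aligned}
h(0)-h(\lambda)&=D(Q\,\|\,Q_x)-D(Q\,\|\,Q_{x+\lambda\mathbf 1})\\
&\le\sum_a(p_a-y_a)^2\cosh^2x_a\le\frac{4\Sigma^2}{N^2}\sum_a\cosh^2x_a.
\end{aligned} \tag{3.4}
$$

Now take $x=\zeta_{\pm1}$. Given $(\sigma,g)$, the variable $\Sigma$ is a $\sqrt{2N}$-Lipschitz function of $z$. Because $K$ has zero diagonal, its conditional mean is $\sum_a\varphi(t\sigma_a+sg_a)$ for an odd function $\varphi$ with $|\varphi|\le1$. These summands are independent and centered. Together with Gaussian concentration this gives $\mathbb E\Sigma^4\le CN^2$. Also $\mathbb E\cosh^4x_a\le C$. By the Cauchy–Schwarz inequality, the right side of (3.4) has expectation at most $C$. Hence
$$
\Phi(\pm1)\ge-T/2-\log(N+1)-C\ge-T.
$$

**Step II.** *Put $Y_{ab}=|R_{ab}|^2$ and $d=N^{1/2+\delta}$. Call a pair $(a,b)$ **heavy** if $a=b$ or $Y_{ab}>1/d$, and **light** otherwise. Then*
$$
\sum_{(a,b)\text{ heavy}}Y_{ab}\le CN^{1-\delta}. \tag{3.5}
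$$

The matrix $Y$ is symmetric and doubly stochastic. The indicator matrix of the off-diagonal heavy pairs therefore has at most $d$ ones in each row, and so has norm at most $d$. By (3.1) with $s=0$, these pairs contribute at most $10(dT)^{1/3}N^{2/3}\le CN^{1-\delta}$.

The diagonal contributes $|r|^2$, where $r=(R_{aa})_a=\nabla\log Z(0)$. In Case A, convexity gives $\log Z(r)\ge|r|^2$, so $T\ge F(r)\ge|r|^2/2$. In Case B, Jensen's inequality on $\mathcal B$ gives $\log Z\ge-T/2$ everywhere. By (2.3), $\nabla^2\log Z\preceq2I$, so $\log Z(-r/2)\le-|r|^2/4$. In both cases $|r|^2\le2T$, and (3.5) follows.

For $U\subset\{1,\dots,N\}$, let $Y_U$ be the principal submatrix of $Y$ on $U$, and put $t_j(U)=\operatorname{tr}Y_U^j$. Give a closed walk $c=(c_1,\dots,c_k)\in U^k$ the **weight** $\prod_jY_{c_jc_{j+1}}$, with indices taken modulo $k$. The total weight of these walks is $t_k(U)$.

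**Step III.** *There are a set $U$ and an even integer $\ell$, with $2\le\ell\le C$, such that the following holds for $k=4\ell$, $\tau=t_k(U)$ and $\rho=2N^{2\eta-1}\tau$. We have $\tau\ge2^{-k}$ and*
$$
(Y_U^j)_{ab}\le\rho\qquad(a,b\in U,\ j\ge\ell). \tag{3.6}
$$
*Moreover, the walks in $U^k$ that have a heavy step or a repeated vertex have total weight $o(\tau)$.*

Let $J=\lceil1/\eta\rceil+1$ and $\mathcal L=\{2\cdot4^i:0\le i\le J\}$. If $|U|\ge3N/4$, the entries of $Y_U$ sum to at least $N/2$, so $1/2\le\|Y_U\|\le1$. Hence
$$
2^{-j}\le t_j(U)\le N\qquad(j\in\mathcal L). \tag{3.7}
$$

Begin with $U=\{1,\dots,N\}$. Form $U'$ by deleting every $a$ for which $(Y_U^j)_{aa}>N^{\eta-1}t_j(U)$ for some $j\in\mathcal L$. This deletes at most $(J+1)N^{1-\eta}$ points. If $t_j(U')\ge t_j(U)/2$ for all $j\in\mathcal L$, stop. Otherwise repeat with $U'$ in place of $U$.

No trace ever increases, and each repetition halves one of them. By (3.7) the process stops within $C\log N$ rounds, having deleted $o(N)$ points. Rename the final $U'$ as $U$. For $j\in\mathcal L$, the diagonal entries of $Y_U^j$ are at most $2N^{\eta-1}t_j(U)$. This matrix is positive semidefinite, so all of its entries obey the same bound.

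Since $J\eta\ge1+\eta$, (3.7) provides an $\ell$ with $\ell,4\ell\in\mathcal L$ and $t_\ell(U)\le N^\eta t_{4\ell}(U)$. This proves (3.6) for $j=\ell$. The case $j>\ell$ follows because $Y_U$ is substochastic.

By (3.5) and (3.6), the walks with a heavy step in a given position have weight at most $CN^{1-\delta}\rho=o(\tau)$. This includes the walks in which two consecutive vertices coincide. The walks that repeat a vertex in two given positions at cyclic distance $i$, where $2\le i\le k/2$, have weight
$$
\sum_a(Y_U^i)_{aa}(Y_U^{k-i})_{aa}\le\rho\,t_i(U)\le\rho\,t_2(U)\le\rho\,(N/d+CN^{1-\delta})=o(\tau).
$$

For a $k$-cycle $\pi$ on $\{1,\dots,k\}$ and $c\in U^k$, put $w_\pi(c)=\prod_jR_{c_jc_{\pi(j)}}$. Write $w=w_{\pi_0}$, where $\pi_0(j)=j+1$. Expanding the logarithm in (2.2) shows that, for distinct $c_1,\dots,c_k$,
$$
\partial_{c_1}\cdots\partial_{c_k}F(0)=-\sum_\pi w_\pi(c). \tag{3.8}
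$$

**Step IV.** *There is a partition $U=U_1\cup\dots\cup U_k$ for which*
$$
\Gamma:=\sum_{c\in U_1\times\dots\times U_k}\operatorname{Re}w(c)\sum_\pi w_\pi(c)\ \ge\ \frac{\tau}{4k^k}. \tag{3.9}
$$

For each $c$, the cycles $\pi_0$ and $\pi_0^{-1}$ together contribute
$$
2(\operatorname{Re}w(c))^2=|w(c)|^2+\operatorname{Re}\big(w(c)^2\big).
$$
The sum of this expression over $U^k$ is $\tau+\operatorname{tr}H^k$, where $H=(R_{ab}^2)_{a,b\in U}$. Since $H$ is Hermitian and $k$ is even, the sum is at least $\tau$. By Step III, the tuples with distinct entries contribute at least $\tau/2$.

Assign the points of $U$ to the $k$ parts independently and uniformly. A tuple with distinct entries lies in $U_1\times\dots\times U_k$ with probability $k^{-k}$. We can therefore fix a partition for which $\pi_0^{\pm1}$ contribute at least $\tau/(2k^k)$ to $\Gamma$.

Since $\overline{w_\pi}=w_{\pi^{-1}}$, it now suffices to prove
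$$
\sum_{c\in U_1\times\dots\times U_k}w(c)w_\pi(c)=o(\tau)\qquad(\pi\ne\pi_0^{\pm1}). \tag{3.10}
$$
For such a $\pi$ there are indices $i,p$ that are adjacent in $\pi$ but not in $\pi_0$. Let $q$ be the other $\pi$-neighbor of $i$, and let $p'$ be the other $\pi$-neighbor of $p$. These four indices are distinct. By the Cauchy–Schwarz inequality and Step III, the tuples for which $(c_i,c_q)$ or $(c_p,c_{p'})$ is heavy contribute $o(\tau)$. We discard them.

Let $w'$ and $w'_\pi$ be the products $w$ and $w_\pi$ with the factors containing $c_i$ removed. Let $B$ be the product of the four removed factors, summed over those $c_i\in U_i$ for which $(c_i,c_q)$ is light. Put
$$
E=\sum_{c_i\in U_i}Y_{c_{i-1}c_i}Y_{c_ic_{i+1}}.
$$
Then $E$ does not depend on $c_p$. Exactly one of the four factors in $B$ depends on $c_p$, and it is an entry of the unitary matrix $R$. Hence
$$
\sum_{c_p}|B|^2\le E/d. \tag{3.11}
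$$

Terms with $E=0$ vanish. What remains of (3.10) is thus at most
$$
\Big(\sum|w'|^2E\Big)^{1/2}\Big(\sum_{(c_p,c_{p'})\text{ light}}|w'_\pi|^2\,|B|^2/E\Big)^{1/2},
$$
where the sums run over all variables except $c_i$. The first sum is at most $\tau$. In the second, bound the factor $Y_{c_pc_{p'}}$ by $1/d$ and sum over $c_p$ using (3.11). What is left is a product of entries of $Y$ along a path, and its sum is at most $N$. So the whole expression is at most
$$
(\tau N/d^2)^{1/2}=\tau^{1/2}N^{-\delta}=o(\tau),
$$
because $\tau\ge2^{-k}$. This proves (3.10) and (3.9).

We now build the test matrix. Let $\xi_a=\operatorname{sgn}g_a$, and let $D_j$ be the diagonal matrix with entries $\xi_a\mathbf 1_{U_j}(a)$. Define the contractions
$$
A_1=RD_1R\cdots D_{\ell-1}R,\qquad A_2=RD_{\ell+1}R\cdots D_{2\ell-1}R,
$$
$$
W=A_1D_\ell A_2,\qquad W'=RD_{2\ell+1}R\cdots D_{k-1}R.
$$
For $a\in U_k$ and $b\in U_{2\ell}$ put
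$$
L_{ab}=W_{ab}W'_{ba}=\sum_{\substack{c\in U_1\times\dots\times U_k\\ c_k=a,\ c_{2\ell}=b}}w(c)\prod_{j\ne2\ell,k}\xi_{c_j}, \tag{3.12}
$$
and let all other entries of $L$ be zero. The matrix $K_0=\frac12\operatorname{Re}(L+L^{\mathsf T})$ is real and symmetric, has zero diagonal, and has entries of modulus at most $1$. Let $\Omega_0$ be the event $\max_a|g_a|\le\log N$, and define
$$
f(s)=\mathbb E\big[\mathbf 1_{\Omega_0}\langle K_0,\nabla^2F(x_s)\rangle\big].
$$

**Step V.** *For $0\le s\le1$ we have $|f(s)|\le CN^{-\delta}\tau$.*

Put $\beta=N^\eta\rho$ and $\Lambda=N^\eta\sqrt\beta$. Consider the entries of $A_1,A_2,W,W'$ with both indices in $U$. Each is a multilinear polynomial in the signs $\xi_a$, of degree at most $k$. By (3.6), its second moment is at most $\rho$. Apply (F2) with a large fixed $q$. With probability at least $1-N^{-10}$, all these entries have squared modulus at most $\beta$. In that event $|L_{ab}|\le\beta$.

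The matrices $A_1,A_2,W'$ do not involve the signs in $U_\ell$. Condition on the other signs, and suppose that $A_1$ and $A_2$ satisfy the entry bounds just stated. Then $L=\sum_{c\in U_\ell}\xi_cL_c$, where
$$
(L_c)_{ab}=W'_{ba}(A_1)_{ac}(A_2)_{cb}\qquad(a\in U_k,\ b\in U_{2\ell}).
$$
Since $A_2$ and $W'$ are contractions, every vector $z$ satisfies
$$
\sum_c|L_cz|^2=\sum_{a,c}|(A_1)_{ac}|^2\Big|\sum_b(A_2)_{cb}W'_{ba}z_b\Big|^2\le\beta\sum_{a,b}|W'_{ba}|^2|z_b|^2\le\beta|z|^2.
$$
Exchanging the roles of $A_1$ and $A_2$ gives $\sum_c|L_c^*z|^2\le\beta|z|^2$. By (F3), there is therefore an event $\Omega$, determined by $g$ and of probability at least $1-2N^{-10}$, on which $\|K_0\|\le\Lambda$ and $\max|(K_0)_{ab}|\le\beta$.

Apply Step I to $K=\mathbf 1_{\Omega\cap\Omega_0}K_0$. Off $\Omega$, use the bound $|\langle K_0,\nabla^2F\rangle|\le N$. We obtain
$$
|f(s)|\le10(\Lambda T)^{1/3}(\beta N)^{2/3}+2N^{-9}.
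$$
Here $\beta N=2N^{3\eta}\tau$ and $\Lambda T\le CN^{5\eta/2-4\delta}\tau^{1/2}$. Since $\tau\ge2^{-k}$ and $\eta=\delta/9$, the right side is at most $CN^{3\eta-4\delta/3}\tau=CN^{-\delta}\tau$.

**Step VI.** *We have $\Gamma=o(\tau)$.*

Formula (2.2) extends $F$ analytically to complex $x$ with $\max|x_a|\le1/4$. For such $x$ the numbers $y_a=\tanh x_a$ satisfy $|y_a|\le1/2$, and for $a\ne b$,
$$
\partial_a\partial_bF=-(1-y_a^2)(1-y_b^2)G_{ab}G_{ba},\qquad G=(I+R\tanh X)^{-1}R,\qquad\|G\|\le2.
$$
Hence $f$ is analytic on the disc $|s|\le s_0=1/(10\log N)$, and $|f|\le CN$ there.

Conditionally on $\Omega_0$, the $g_a$ are still independent, symmetric and independent of $\sigma$. Their conditional mean modulus $\gamma$ is at least $1/2$. Insert (3.12) into the definition of $f$ and expand $\partial_a\partial_bF$ at $0$. A monomial in the coordinates of $x_s$ has zero correlation with $\prod_{j\ne2\ell,k}\xi_{c_j}$ unless it contains each of the corresponding $k-2$ coordinates. The product of exactly these coordinates has correlation $(\gamma s)^{k-2}$, and monomials of higher degree are $O(s^{k-1})$. By (3.8),
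$$
f(s)=-\mathbb P(\Omega_0)\,\gamma^{k-2}\,\Gamma\,s^{k-2}+O(s^{k-1})\qquad(s\to0). \tag{3.13}
$$

Let $f_n$ be the Taylor polynomial of $f$ of degree $n=\lceil5\log_2N\rceil$. Cauchy's estimates give $|f-f_n|\le CN^{-4}$ for $|s|\le s_0/2$. By Step V, $|f_n|\le CN^{-\delta}\tau$ on $[0,s_0/2]$. Markov's inequality for polynomials, applied $k-2$ times on this interval, gives
$$
|f^{(k-2)}(0)|=|f_n^{(k-2)}(0)|\le(4n^2/s_0)^{k-2}\,CN^{-\delta}\tau=o(\tau).
$$
By (3.13), $\Gamma=o(\tau)$. This contradicts (3.9) and completes the proof of Theorem 3.1. $\square$

Random frames show that the exponent for $S_+$ cannot be raised. We make no such claim for $S_-$.

**Proposition 3.2.** *For $M\ge2$ and $N\ge2M$ there is a frame of $N$ vectors in $\mathbb R^M$ with*
$$
\max_Sv(S)\le\exp\Big(C\sqrt{M\log M\,\log(eN/M)}\Big),
$$
*where $C$ is an absolute constant.*

*Proof.* Take the columns of an $M\times N$ standard Gaussian matrix $X$. Then $v(S)=\alpha_S/\alpha$, where
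$$
\alpha_S=\frac{(\det X_S)^2}{M!},\qquad\alpha=\frac{(N-M)!}{N!}\det XX^{\mathsf T}.
$$
Each of these has the law of a product of independent variables $\chi_j^2/j$. The product is over $1\le j\le M$ for $\alpha_S$, and over $N-M<j\le N$ for $\alpha$. Thus, for an integer $p\ge1$,
$$
\mathbb E\alpha_S^p=\prod_{j=1}^M\prod_{i=0}^{p-1}\Big(1+\frac{2i}j\Big)\le e^{p^2(1+\log M)},\qquad\mathbb E\alpha^{-1}=\frac{N(N-1)}{(N-M)(N-M-1)}\le6.
$$
By Markov's inequality, with probability at least $1/2$,
$$
\max_Sv(S)\le24\Big(4\binom NM\Big)^{1/p}e^{p(1+\log M)}.
$$
Now choose $p=\big\lceil\sqrt{M\log(eN/M)/\log M}\,\big\rceil$. $\square$

In particular, the largest Gram determinant of a basis that can be guaranteed inside a Parseval frame of $2M$ vectors in dimension $M$ is
$$
\binom{2M}{M}^{-1}\exp\big(M^{1/2+o(1)}\big).
$$

Theorem 3.1 also applies to integer matrices with bounded, nonvanishing maximal minors, whose size is studied in [9].

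**Corollary 3.3.** *Suppose that all $M\times M$ minors of an integer $M\times N$ matrix are nonzero and have modulus at most $\Delta$. If $m=\min(M,N-M)\ge m_0(\varepsilon)$, then $\Delta\ge\exp(m^{1/2-\varepsilon})$. Consequently $m\le(\log\Delta)^{2+o(1)}$ as $\Delta\to\infty$.*

*Proof.* Every minor has modulus between $1$ and $\Delta$. Hence $\Delta^2\ge v(S_+)/v(S_-)\ge\exp(2m^{1/2-\varepsilon})$. $\square$

## 4. Frames with Symmetries

For a frame $(f_i)_{i=1}^N$ in $\mathbb C^M$, the quantity from the introduction is
$$
\omega=\min\Big\{\Big|\sum_{i\in S}a_if_i\Big|:\ |S|=M,\ \sum_{i\in S}|a_i|^2=1\Big\}.
$$
It vanishes unless the frame has full spark. A **free symmetry** of the frame is a unitary operator $\Theta$ such that $\Theta f_i=\theta_if_{\pi(i)}$ for all $i$, where $|\theta_i|=1$ and $\pi$ is a permutation with no fixed point. The trace of a single free symmetry is enough to bound $\omega$.

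**Theorem 4.1.** *Let $\Theta$ be a free symmetry of a frame with $|f_i|\le1$ for all $i$. Then*
$$
\omega\le2M^{3/2}\exp\big(-\tfrac12|\operatorname{tr}\Theta|\big).
$$
*Moreover, if $\omega>0$ and every cycle of $\pi$ has length at most $\ell$, then $|\operatorname{tr}\Theta|\le\ell-1$.*

*Proof.* We may assume that $\omega>0$ and $\operatorname{tr}\Theta\ne0$. Choose a maximal union of cycles of $\pi$ having at most $M$ elements, and let $W$ be the span of the corresponding vectors. These vectors form a basis of $W$ in which $\Theta|_W$ has zero diagonal. So the eigenvalues $z_1,\dots,z_n$ of $\Theta$ on $W^\perp$ sum to $\operatorname{tr}\Theta$. In particular $n\ge1$, and some cycle was not chosen. By maximality its length exceeds $n$. Since $|\operatorname{tr}\Theta|\le n$, the last assertion follows.

Let $q(z)=\prod_j(z-z_j)$, and let $h$ be the maximum of $\log|q|$ on the unit circle. On the circle, $\log|q|$ has mean zero, and its first Fourier coefficient is $-\frac12\sum\overline{z_j}$. The function $h-\log|q|$ is nonnegative, so its Fourier coefficients are bounded by its mean. Therefore
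$$
h\ge\tfrac12|\operatorname{tr}\Theta|. \tag{4.1}
$$

The product $\prod_j|q'(z_j)|$ is the squared modulus of a Vandermonde determinant with unimodular entries. By Hadamard's inequality it is at most $n^n$. Choose $j$ with $|q'(z_j)|\le n$, and write
$$
p(z)=\frac{q(z)}{z-z_j}=\sum_{i=0}^{n-1}a_iz^i.
$$
The maximum of $|p|$ on the circle is at least $e^h/2$, so $|a|\ge e^h/(2\sqrt n)$. On the other hand, $p(\Theta)$ has norm $|q'(z_j)|\le n$ on $W^\perp$.

Let $f$ be a frame vector in a cycle that was not chosen. Then $p(\Theta)f$ lies within distance $n$ of $W$. Up to unimodular factors, $f,\Theta f,\dots,\Theta^{n-1}f$ and our basis of $W$ are $M$ distinct members of the frame. We have found a combination of them that has norm at most $n$ and coefficient norm at least $|a|$. Hence $\omega\le2n^{3/2}e^{-h}$, and (4.1) finishes the proof. $\square$

A **group frame** is a frame of the form $(\Theta_gf)_{g\in G}$, where $g\mapsto\Theta_g$ is a unitary representation of a finite group $G$. It is **harmonic** if $G$ is abelian. Every $\Theta_g$ with $g\ne e$ is a free symmetry.

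**Corollary 4.2.** *Every harmonic frame of $N\ge2M-1$ vectors in the unit ball of $\mathbb R^M$ or $\mathbb C^M$ satisfies*
$$
\omega\le2M^{3/2}\exp\big(-\sqrt{M/8}\,\big).
$$

*Proof.* We may assume $M\ge2$. The orbit spans $\mathbb C^M$, so the representation is a sum of $M$ distinct characters. Thus
$$
\sum_{g\ne e}|\operatorname{tr}\Theta_g|^2=NM-M^2.
$$
Some $g\ne e$ therefore has $|\operatorname{tr}\Theta_g|^2\ge M(N-M)/(N-1)\ge M/2$. Apply Theorem 4.1. $\square$

By Chebotarev's theorem, every square submatrix of the unitary Fourier matrix of prime order $p$ is invertible. This is a standard source of full spark frames [1]. Corollary 4.2 shows that no choice of frequencies makes it stable. For any $M\le(p+1)/2$ rows there are $M$ columns giving a least singular value of at most $2M^{3/2}e^{-\sqrt{M/8}}$.

At the number of vectors considered by Balan and Wang, commutativity can be dropped at the cost of a smaller exponent.

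**Corollary 4.3.** *Every group frame of $N=2M-1$ vectors in the unit ball of $\mathbb R^M$ or $\mathbb C^M$ satisfies*
$$
\omega\le2M^{3/2}\exp\big(-\tfrac14N^{1/20}\big).
$$

*Proof.* Assume $M\ge2$ and $\omega>0$. Let $B$ be an abelian subgroup of $G$ of order $b>1$, and let $n_\chi$ be the multiplicities of its $b$ characters in the representation. These are integers with sum $M$, and $M\equiv(b+1)/2\pmod b$. The sum of their squares is least when they differ by at most one. Hence
$$
\sum_{g\in B\setminus\{e\}}|\operatorname{tr}\Theta_g|^2=b\sum_\chi n_\chi^2-M^2\ge\frac{b^2-1}4.
$$
So some $g\in B\setminus\{e\}$ satisfies
$$
|\operatorname{tr}\Theta_g|\ge\tfrac12\sqrt{b+1}. \tag{4.2}
$$

For an odd prime $p$ we have $\frac12\sqrt{p^3+1}>p-1$. By (4.2) and the last assertion of Theorem 4.1, $G$ contains no copy of $(\mathbb Z/p)^3$. Every abelian subgroup of $G$ is therefore generated by two elements.

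Since $N$ is odd, $G$ is solvable by the Feit–Thompson theorem. The Pálfy–Wolf bound then shows that its Fitting subgroup $H$ satisfies $|G:H|\le|H|^{9/4}$ (see [10, §3]). In each Sylow subgroup $Q$ of the nilpotent group $H$, choose a maximal abelian normal subgroup $A$. It is its own centralizer in $Q$, so
$$
|Q|\le|A|\,|\operatorname{Aut}A|\le|A|^3.
$$
The product of these subgroups is abelian and has order at least $|H|^{1/3}\ge N^{4/39}\ge N^{1/10}$. Apply (4.2) and Theorem 4.1. $\square$

## References

1. B. Alexeev, J. Cahill and D. G. Mixon, *Full spark frames*, J. Fourier Anal. Appl. **18** (2012), 1167–1194.
2. R. Balan and Y. Wang, *Invertibility and robustness of phaseless reconstruction*, Appl. Comput. Harmon. Anal. **38** (2015), 469–488.
3. A. H. Barnett, *How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix?*, SIAM Rev. **64** (2022), 105–131.
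4. P. G. Casazza, *Characterizing Hilbert space frames with the subframe property*, Illinois J. Math. **41** (1997), 648–666.
5. J. N. Darroch, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. **35** (1964), 1317–1321.
6. A. El Alaoui and A. Montanari, *An information-theoretic view of stochastic localization*, IEEE Trans. Inform. Theory **68** (2022), 7423–7426.
7. R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. **23** (2013), 532–569.
8. C. E. Häggblom, *Gaussian critical-threshold instability in real phase retrieval*, arXiv:2609.28198.
9. B. Kriepke, G. M. Kyureghyan and M. Schymura, *On the size of integer programs with bounded non-vanishing subdeterminants*, arXiv:2309.03772.
10. O. Manz and T. R. Wolf, *Representations of Solvable Groups*, Cambridge University Press, 1993.
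11. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
12. A. Pełczyński and S. J. Szarek, *On parallelepipeds of minimal volume containing a convex symmetric body in $\mathbb R^n$*, Math. Proc. Cambridge Philos. Soc. **109** (1991), 125–148.
13. R. Shah and J. Urschel, *On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices*, arXiv:2604.15135.
14. Y. Shmalo, *Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem*, arXiv:2607.06249.
15. E. Subag, *Following the ground states of full-RSB spherical spin glasses*, Comm. Pure Appl. Math. **74** (2021), 1021–1044.
16. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. **12** (2012), 389–434.
17. X. Yang, S. Wen and Y. Shmalo, *Extreme least singular values of random row submatrices with bounded-density subgaussian entries*, arXiv:2608.07410.
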